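\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\RR{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\cW{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Global-in-time Strichartz estimates without loss]{Hadamard Parametrix and Local Smoothing on Non-Trapping Asymptotically Hyperbolic Manifolds: Global-in-Time Strichartz Estimates without Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X. Chen's global-in-time Strichartz estimates on non-trapping asymptotically hyperbolic manifolds, for all admissible pairs, including the inhomogeneous double endpoint. The compactified manifold is covered by finitely many charts, each isometric to part of a space without conjugate points. On such a space we write down a Hadamard parametrix which is valid for all times and has an error decaying at spatial infinity. Local smoothing then absorbs this error together with the errors of patching. The proof uses no high energy resolvent construction, no spectral measure estimates and no microlocal decomposition of the propagator.
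\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of X. Chen \cite{Chen}, which was originally deduced from the two papers \cite{CH1, CH2} of Chen and Hassell. The theorem concerns the Cauchy problem
\begin{equation}\label{cauchy}
\left\{\begin{array}{l} i\partial_t u+\Delta u=F(t,z)\\ u(0,z)=f(z)\end{array}\right.
\end{equation}
on an asymptotically hyperbolic manifold $X$ of dimension $n+1\ge2$, with Laplacian $\Delta\ge0$ (definitions are in Section \ref{sec:resolvent}). A pair $(q,r)$ is called admissible if
\begin{equation}\label{admissible}
\frac2q+\frac{n+1}r\ge\frac{n+1}2,\qquad q\ge2,\qquad r>2,\qquad (q,r)\ne(2,\infty).
\end{equation}
These conditions force $q$ and $r$ to be finite.

\begin{theorem}[Strichartz estimates]\label{main}
Let $X$ be non-trapping, with no resonance at the bottom of the continuous spectrum. Let $(q,r)$ and $(\tilde q,\tilde r)$ be admissible. If $f$ and $F(t,\cdot)$ are orthogonal to the eigenfunctions of $\Delta$, the solution of \eqref{cauchy} satisfies
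\[
\|u\|_{L^q_tL^r_z(\RR\times X)}\le C\big(\|f\|_{L^2(X)}+\|F\|_{L^{\tilde q'}_tL^{\tilde r'}_z(\RR\times X)}\big).
\]
\end{theorem}

On $\HH^{n+1}$, estimates of this kind are due to Anker and Pierfelice \cite{AP} and to Ionescu and Staffilani \cite{IS}. There, short times are handled by the dispersive estimate and the theorem of Keel and Tao \cite{KT}, and long times by the decay $t^{-3/2}$ and the Kunze--Stein phenomenon. On asymptotically hyperbolic manifolds, Bouclet \cite{Bouclet} obtained local-in-time homogeneous estimates from a microlocal Isozaki--Kitada parametrix.

The obstacle on a general $X$ is that conjugate points destroy the dispersive estimate. Chen overcomes it by means of the high energy resolvent, constructed in \cite{CH1} as a Lagrangian distribution on a blown-up double space, and the microlocalized spectral measure of \cite{CH2}. He splits the propagator in phase space, proves almost orthogonality and dispersive estimates for the pieces, and classifies pairs of pieces as incoming or outgoing. This method has since been adapted to wave and Klein--Gordon equations \cite{SSWZ, DW}, and Theorem \ref{main} is an input to the global estimates of Huang, Sogge, Tao and Zhang \cite{HSTZ} on surfaces with trapping. We know of no other proof of the full statement.

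Our proof localizes in space only, and rests on three observations. First, near each of its points, at infinity or not, the compactification $\bar X$ agrees with a perturbation of $\HH^{n+1}$ without conjugate points. Second, on such a model the distributions
\[
(\cosh s)^{-j}\big(\cosh s-\cosh d(z,z')\big)_+^{j-n/2}
\]
satisfy a closed recursion. It produces one parametrix for all times and frequencies, with a smoothing error that gains a power of the boundary defining function $x$. Third, a cutoff which is smooth on $\bar X$ has gradient $O(x)$, so patching the models creates errors that local smoothing absorbs. Consequently the hypotheses on $X$ enter only through a weighted $L^2$ estimate, and the only oscillatory integral we meet is a Laplace transform in one variable. We quote four general results, stated as (A)--(D) in Section \ref{sec:resolvent}, and prove the rest.

Several ingredients are borrowed. Absorbing cutoff errors by local smoothing is the method of Staffilani and Tataru \cite{ST}; the version with a parametrix, which reaches the endpoint, follows Marzuola, Metcalfe and Tataru \cite{MMT}. Guillop\'e and Zworski \cite{GZ} patched charts at infinity in constant curvature. Hadamard's construction was used at large distances by B\'erard \cite{Berard}. The closest parametrices to ours are those for small perturbations of hyperbolic space by Melrose, S\'a Barreto and Vasy \cite{MSV}, for the resolvent, and by Beceanu \cite{Beceanu}, who proves dispersive estimates in dimension three and also measures the perturbation by integrating curvature along geodesics. The separation of short and long times comes from \cite{AP, IS}.

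Section \ref{sec:resolvent} collects the background and proves local smoothing. The models are introduced in Section \ref{sec:models}, and the parametrix is built in Section \ref{sec:parametrix}. Section \ref{sec:dispersive} contains the dispersive estimate on a model. Theorem \ref{main} is proved in Section \ref{sec:strichartz}, apart from two mapping properties, which are verified in Section \ref{sec:mapping}.

\section{Local smoothing on asymptotically hyperbolic manifolds}\label{sec:resolvent}

Let $X$ be the interior of a compact manifold $\bar X$ with boundary. A metric $g$ on $X$ is asymptotically hyperbolic if, for a suitable boundary defining function $x$, it takes the form
\[
g=\frac{dx^2+h(x,y,dy)}{x^2}
\]
in a collar, where $h$ is a family of metrics on the boundary, smooth up to $x=0$. It is non-trapping if every geodesic leaves every compact set in both directions. We write $A\lesssim B$ for $A\le CB$, and put $H^s=(1+\Delta)^{-s/2}L^2$ and
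\[
\cL=\Delta-\frac{n^2}4,\qquad P=i\partial_t+\cL,\qquad GF(t)=-i\int_{s<t}e^{i(t-s)\cL}F(s)\,ds .
\]
Thus $PG=I$. We apply $G$ only to functions that vanish for $t$ near $-\infty$. Multiplying $u$ and $F$ by $e^{-itn^2/4}$, we may replace $\Delta$ by $\cL$ in \eqref{cauchy}.

The results we quote are the following.

\medskip\noindent(A) \emph{Meromorphic continuation} (Mazzeo and Melrose \cite{MM}, Mazzeo \cite{Mazzeo}; see \cite[Theorem 1.1 and \S3.3]{Guillarmou}). The spectrum of $\cL$ consists of the absolutely continuous part $[0,\infty)$ and finitely many negative eigenvalues of finite multiplicity. Each eigenfunction lies in $x^\sigma C^\infty(\bar X)$ for some $\sigma>n/2$. For $0<\epsilon<1/2$, the family $x^\epsilon(\cL-\lambda^2)^{-1}x^\epsilon$ of operators on $L^2$ extends meromorphically from $\Im\lambda>0$ to $\Im\lambda>-\epsilon$, with no pole in $\RR\setminus\{0\}$. The resonance hypothesis in Theorem \ref{main} means that $0$ is not a pole either.

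\medskip\noindent(B) \emph{Propagation of singularities} (\cite[Theorems E.33 and E.47]{DZ}, applied to $\lambda^{-2}\Delta-1$). If $X$ is non-trapping, each compact $\Omega\subset X$ lies in a compact $\Omega'\subset X$ such that, for large $\lambda$ and $e(u)=|\nabla u|^2+\lambda^2|u|^2$,
\[
\int_\Omega e(u)\lesssim\int_{\Omega'\setminus\Omega}e(u)+\int_{\Omega'}\big(|(\Delta-\lambda^2)u|^2+|u|^2\big).
\]

\medskip\noindent(C) \emph{Sobolev spaces} (\cite[Theorem 7.4.5]{Triebel}). On a manifold of bounded geometry, for $1<p<\infty$, $s\in\RR$ and $\mu_0\ge1$ large, the space $(\mu_0+\Delta)^{-s/2}L^p$ coincides with the Sobolev space defined by uniform geodesic charts. In particular $H^{n+1}\subset L^2\cap L^\infty$. Also, a first order operator $M$ whose coefficients are bounded with all covariant derivatives maps $H^s$ to $H^{s-1}$, and $\Lambda^{-1}M\Lambda^{-1}$ is bounded on $L^p$, where $\Lambda=(\mu_0+\Delta)^{1/4}$.

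\medskip\noindent(D) \emph{The Keel--Tao theorem} (\cite[Theorem 1.2]{KT}). Suppose that $\|e^{it\cL}\|_{L^1\to L^\infty}\lesssim|t|^{-(n+1)/2}$ for $0<|t|\le2$. Then, on the time interval $[0,2]$, the operator $G$ maps $L^{\tilde q'}L^{\tilde r'}$ to $L^qL^r\cap L^\infty L^2$ for any two pairs with equality in the first condition of \eqref{admissible}. By H\"older's inequality in $t$, the same holds for all admissible pairs.

\medskip
We shall twice use the Morawetz identity. Let $\phi$ be real, with bounded derivatives of all positive orders, and let $M=2\nabla\phi\cdot\nabla-\Delta\phi$. Then $M$ is skew-symmetric, and integration by parts gives
\begin{equation}\label{morawetz}
2\Re\langle\cL u,Mu\rangle=4\int\nabla^2\phi(\nabla u,\nabla\bar u)-\int(\Delta^2\phi)|u|^2,\qquad u\in H^2 .
\end{equation}

Let $\Pi$ be the projection onto the span of the eigenfunctions, and set $G_c=G(I-\Pi)$. Put $w=x^\epsilon$, where $\epsilon\in(0,1/8]$ is fixed so small that all eigenfunctions lie in $wL^2$. Then
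\begin{equation}\label{Pi}
\|\Pi u\|_{H^{n+1}}\lesssim\|wu\|_{L^2}.
\end{equation}
The local smoothing norm and its dual are
\[
\|u\|_Y=\|wu\|_{L^2(\RR;H^{1/2})},\qquad\|F\|_{Y'}=\|w^{-1}F\|_{L^2(\RR;H^{-1/2})}.
\]
The next result is known; its high energy part is due to Cardoso and Vodev \cite{CV} and Vodev \cite{Vodev}. We include the short argument.

\begin{proposition}[Local smoothing]\label{smoothing}
Under the hypotheses of Theorem \ref{main}, $\|G_cF\|_Y\lesssim\|F\|_{Y'}$.
\end{proposition}

\begin{proof}
It suffices to show that
\begin{equation}\label{resolvent}
\|w(\cL-\zeta)^{-1}(I-\Pi)w\|_{L^2\to H^1}\le C,\qquad0<|\Im\zeta|\le1 .
\end{equation}
Indeed, duality and interpolation then give a bound from $H^{-1/2}$ to $H^{1/2}$. We apply Plancherel's theorem in $t$ to $e^{-\eta t}G_cF$ and let $\eta\downarrow0$.

For $\Re\zeta\le-c$, with any $c>0$, \eqref{resolvent} follows from the spectral theorem. If $c$ is small, the term with $\Pi$ is bounded for $\Re\zeta\ge-c$. So we must bound $\|wu\|_{H^1}$ when $(\cL-\zeta)u=wf$, $u\in H^2$ and $\|f\|_2=1$. For bounded $\zeta$, (A) bounds $\|wu\|_2$, and pairing the equation with $w^2u$ bounds $\|w\nabla u\|_2$.

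Now let $\zeta=\lambda^2+i\eta$ with $\lambda$ large, and put $A^2=\int w^2e(u)$. Pairing the equation with $u$ gives $|\eta|\,\|u\|_2^2\le A/\lambda$ and then $|\eta|\,\|\nabla u\|_2^2\lesssim\lambda A$. Hence the left side of \eqref{morawetz}, which equals $2\Re\langle wf+i\eta u,Mu\rangle$, is $O(A)$.

The function $\tau=-\log x$ has Hessian $x^{-2}(h-\frac12x\partial_xh)\ge\frac12(g-d\tau^2)$ for $\tau\ge\tau_0$, if $\tau_0>0$ is large. Let $\chi$ be smooth and nondecreasing, equal to $0$ for $\tau\le\tau_0$ and to $1$ for $\tau\ge\tau_0+1$. Define $\phi=\phi(\tau)$ by $\phi'=\chi(\tau)(1-e^{-2\epsilon\tau})$. Then $\nabla^2\phi\ge0$ everywhere, $\nabla^2\phi\gtrsim w^2g$ for $\tau\ge\tau_0+1$, and $\Delta^2\phi=O(w^2)$. Thus \eqref{morawetz} gives
\[
\int_{\tau\ge\tau_0+1}w^2|\nabla u|^2\lesssim A+\lambda^{-2}A^2 .
\]
Pairing the equation with $\chi(\tau-1)w^2u$ and taking real parts gives the same bound for $\lambda^2\int_{\tau\ge\tau_0+2}w^2|u|^2$. Finally (B), with $\Omega=\{\tau\le\tau_0+2\}$, yields $A^2\lesssim1+A+\lambda^{-2}A^2$. So $A\le C$ for large $\lambda$.
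\end{proof}

\section{Local models without conjugate points}\label{sec:models}

Let $g_0=(dx^2+|dy|^2)/x^2$ on the half-space $\{z=(x,y):x>0,\ y\in\RR^n\}$. Write $d_0$ for its distance function and $o=(1,0)$. On the half-space we define the weight by
\[
w=\Big(\frac x{1+x^2+|y|^2}\Big)^\epsilon=\big(2\cosh d_0(o,z)\big)^{-\epsilon}.
\]
For a metric $g$, let $\cR$ be its curvature tensor minus the tensor of constant curvature $-1$ formed from $g$. Tensors carry the Hilbert--Schmidt norm. We call a metric $g$ on the half-space a \emph{model} if:
\begin{enumerate}
\item[(i)] $x^2g$ is smooth up to $x=0$ and Euclidean outside a bounded set, and $\frac12g_0\le g\le2g_0$;
\item[(ii)] its distance function satisfies $d\ge d_0-C$;
\item[(iii)] $|\nabla^k\cR|\le C_kw^2$ for all $k\ge0$;
\item[(iv)] $\int_\gamma|\cR|\le1/20$ for every geodesic segment $\gamma$ of length one.
\end{enumerate}
By (i), a model is complete, $|\nabla^kw|\le C_kw$, $|\nabla\log w^2|\le1/2$, and $w\in L^p$ for $p>n/\epsilon$.

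\begin{lemma}[Local models]\label{models}
Every $p\in\bar X$ has a neighbourhood with a chart into the closed half-space in which $g$ is the restriction of a model.
\end{lemma}

\begin{proof}
If $p$ is a boundary point, use collar coordinates with $p=(0,0)$ and $h=|dy|^2$ at $p$. If $p$ is interior, identify normal coordinates for $g$ at $p$ with normal coordinates for $g_0$ at $o$, so that $p=o$ and $g-g_0=O(|z-p|^2)$. In both cases put
\[
g_\delta=g_0+\chi\big((z-p)/\delta\big)(g-g_0),
\]
where $\chi\in C_c^\infty(\RR^{n+1};[0,1])$ equals $1$ near $0$. For small $\delta$, (i) holds.

$\bullet$ Case 1: $p$ is a boundary point. Here $g_\delta=(dx^2+h_\delta)/x^2$, where $h_\delta-|dy|^2$ is supported in $|z|\lesssim\delta$ and its derivatives of order $k$ are $O(\delta^{1-k})$. Comparison with the hyperbolic metric $(dx^2+\frac12|dy|^2)/x^2$ gives (ii). Since $|dx|_{x^2g_\delta}=1$, the formula for curvature under a conformal change shows that the components of $\cR$ in the frame $x\partial_x,x\partial_y$ are $x$ times smooth functions of bounded support, and that
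\[
|\cR|\lesssim x|\partial h_\delta|+x^2\big(|\partial^2h_\delta|+|\partial h_\delta|^2\big)\lesssim\delta .
\]
This gives (iii) and (iv).

$\bullet$ Case 2: $p$ is interior. Now $g_\delta=g_0$ outside a ball of radius $O(\delta)$ about $o$, which gives (ii) and (iii). Near $o$ the metrics $g_\delta$ are bounded in $C^2$ uniformly in $\delta$. So $|\cR|\le C$, and geodesics there have bounded Euclidean acceleration. A segment of length one therefore spends time $O(\delta)$ in the ball, and (iv) follows.
\end{proof}

Until the end of Section \ref{sec:dispersive} we work on a fixed model. All tensor fields depend smoothly on a point $z$ and a parameter $z'$. Derivatives act on $z$, the weight is $w=w(z)$, and estimates are uniform in $z'$. We write
\[
u\in\cB\ \text{ if }\ |\nabla^ku|\le C_k\ \text{ for all }k\ge0,\qquad
u\in\cW\ \text{ if }\ |\nabla^ku|\le C_kw^2\ \text{ for all }k\ge0,
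\]
and set
\[
\rho=d(z,z'),\qquad Z=\nabla\log\cosh\rho=\tanh\rho\;\partial_\rho,\qquad\theta=\cosh^{-2}\rho=1-|Z|^2 .
\]

\begin{lemma}[Distance function]\label{distance}
Each exponential map of a model is a diffeomorphism. Moreover $Z\in\cB$, and
\begin{equation}\label{gradZ}
\nabla Z=g-Z\otimes Z+Q\ge0,\qquad\text{with }|Q|\le\tfrac1{10}\text{ and }Q\in\cW .
\end{equation}
\end{lemma}

\begin{proof}
Along a geodesic $\gamma$ from $z'$, before any conjugate point, write the shape operator of the spheres as $\coth\rho+T$ on $\dot\gamma^\perp$. Then $T(0)=0$, and the Riccati equation reads
\begin{equation}\label{riccati}
T'+2\coth\rho\;T+T^2=-\cR(\cdot,\dot\gamma)\dot\gamma .
\end{equation}
While $|T|\le1$ we have $|T|'\le-|T|+|\cR|$, so (iv) gives $|T|\le\frac1{20}(1-e^{-1})^{-1}<\frac1{10}$. Hence $T$ never blows up and there are no conjugate points. As the half-space is complete and simply connected, $\exp_{z'}$ is a diffeomorphism. In particular the model has bounded geometry, and $\rho^2$ and $Z$ are smooth. The identity and the two inequalities in \eqref{gradZ} hold with $Q=\tanh\rho\;T$, and \eqref{riccati} becomes
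\begin{equation}\label{Qeq}
\nabla_ZQ+(1+|Z|^2)Q+Q^2=-\cR(\cdot,Z)Z .
\end{equation}

We use a maximum principle. For a smooth tensor field $u$ and an endomorphism field $B$, with $B\ge\frac34$ as a quadratic form,
\begin{equation}\label{max}
|\nabla_Zu+Bu|\le Cw^2\quad\Longrightarrow\quad|u|\le4Cw^2 .
\end{equation}
Indeed, at a positive maximum of $|u|/w^2$ on a closed ball about $z'$ we have $Z(|u|/w^2)\ge0$, because $Z$ points outwards. At that point $-\frac12|u|\le Z|u|\le Cw^2-\frac34|u|$, which proves \eqref{max}.

Differentiation only improves the damping. By the Ricci identity,
\begin{equation}\label{commute}
\nabla^k\nabla_Zu=\nabla_Z\nabla^ku+D_k\nabla^ku+\sum_{l<k}c_{kl}\nabla^lu,
\end{equation}
where $D_k\ge0$ is the sum of $\nabla Z$ acting on each of the $k$ new indices, and the $c_{kl}$ are polynomials in $Z,\dots,\nabla^kZ$, the curvature and its derivatives.

Now \eqref{Qeq}, (iii) and \eqref{max} give $Q=O(w^2)$. Suppose that $\nabla^lQ=O(w^2)$ for $l<k$. Then $Z,\dots,\nabla^kZ$ are bounded, by the identity in \eqref{gradZ}. Applying $\nabla^k$ to \eqref{Qeq}, we find that $u=\nabla^kQ$ satisfies
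\[
\nabla_Zu+(D_k+1+|Z|^2)u+Qu+uQ=O(w^2).
\]
The damping is at least $1-2|Q|\ge\frac34$, so $u=O(w^2)$ by \eqref{max}.
\end{proof}

\begin{lemma}[Transport equations]\label{transport}
Let $j\ge0$ be an integer and $f\in\cW$ a function. If $b$ is smooth, bounded on the diagonal $z=z'$, and
\[
Zb+j\theta b=f,
\]
then $b\in\cB$, $\nabla b\in\cW$ and $j\theta b\in\cW$. For $j\ge1$ such a solution exists.
\end{lemma}

\begin{proof}
By \eqref{max}, \eqref{commute} and induction on the number of derivatives, $\nabla_Zu+Bu\in\cW$ implies $u\in\cW$ whenever $B\in\cB$ and $B\ge\frac34$. If $j\ge1$, this applies to $u=\theta b$, since $Zu+(j\theta+2(1-\theta))u=\theta f$. So in all cases $f_1=Zb\in\cW$. Differentiating and using \eqref{gradZ}, we get
\[
\nabla_Z\nabla b+(1+Q)\nabla b=\nabla f_1+f_1Z\in\cW,
\]
whence $\nabla b\in\cW$. To bound $b$, integrate $\nabla b$ from $z'$. Every geodesic $\gamma$ is minimizing, so $d(o,\gamma(s))\ge|s-s_0|/2$ if $\gamma(s_0)$ is its closest point to $o$. Thus $\int_\gamma w^2\le C$, and $b$ is bounded.

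For $j\ge1$ a smooth solution, equal to $f/j$ on the diagonal, is
\[
b(\exp_{z'}v)=\frac\rho{\tanh\rho}\int_0^1\Big(\frac{\tanh s\rho}{\tanh\rho}\Big)^{j-1}f(\exp_{z'}sv)\,ds,\qquad\rho=|v|.\qedhere
\]
\end{proof}

\section{Schr\"odinger propagators via a Hadamard parametrix}\label{sec:parametrix}

We begin with the radial building blocks. Let $\chi_+^\alpha(v)=v_+^\alpha/\Gamma(\alpha+1)$, continued analytically in $\alpha$, so that $(\chi_+^\alpha)'=\chi_+^{\alpha-1}$ and $v\chi_+^{\alpha-1}=\alpha\chi_+^\alpha$. Let $c=c(\sigma)=\cosh\sqrt\sigma$, an entire function with $c'>0$ on $(-1,\infty)$. For integers $j\ge0$, and $t\ne0$ with $\Im t\ge0$, define
\[
\Phi_j=c^{-j}\chi_+^{j-n/2}(c-\cosh\rho),\qquad
k_j(t,\rho)=\kappa_n\,t^{-3/2}\int e^{-i\sigma/4t}\,\Phi_j\,d\sigma .
\]
Here $\Phi_j$ is a distribution in $\sigma>-1$ supported in $\sigma\ge\rho^2$, and the constant $\kappa_n\ne0$ is fixed below. In the variable $s=\sqrt\sigma$, $\Phi_0$ is a multiple of the classical fundamental solution of the shifted wave equation on $\HH^{n+1}$. We write
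\[
\cL_0=-\partial_\rho^2-n\coth\rho\;\partial_\rho-n^2/4,\qquad P_0=i\partial_t+\cL_0 .
\]

\begin{lemma}[Radial kernels]\label{radial}
For $\beta<n/2$ and $l\ge0$,
\begin{equation}\label{kbound}
|\nabla^lk_j|\lesssim e^{-\beta\rho}\,|e^{-i\rho^2/4t}|\times
\begin{cases}|t|^{j-l-(n+1)/2}&\text{if }|t|\le1,\\ |t|^{-3/2}&\text{if }|t|\ge1.\end{cases}
\end{equation}
For a suitable $\kappa_n$ and $0<\tau\le1$,
\begin{equation}\label{heat}
k_0(i\tau,\rho)=(4\pi\tau)^{-(n+1)/2}e^{-\rho^2/4\tau}\big(1+O(\tau+\rho^2)\big).
\end{equation}
Finally $P_0k_0=0$, and for $j\ge1$,
\begin{equation}\label{recursion}
P_0k_j=\theta\,(2jk_{j-1}+\cdots),\qquad\partial_\rho k_j=-\tanh\rho\;(k_{j-1}+\cdots),
\end{equation}
where the dots are linear combinations of $k_j,k_{j+1},k_{j+2}$ with constant coefficients.
\end{lemma}

\begin{proof}[Proof of \eqref{kbound} and \eqref{heat}]
Put $\sigma=\rho^2+v$. Then $c-\cosh\rho=vD$ with $D=\int_0^1c'(\rho^2+sv)\,ds$, so
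\[
k_j=\kappa_nt^{-3/2}e^{-i\rho^2/4t}\int e^{-\zeta v}\chi_+^{j-n/2}(v)\,m_j\,dv,\qquad\zeta=\frac i{4t},\quad m_j=c^{-j}D^{j-n/2}.
\]
The Taylor series of $c$ shows that $0<c^{(l+1)}\le c^{(l)}$ on $[0,\infty)$. Hence, for $v\ge0$, every derivative of $m_j$ in $(\rho^2,v)$ is $O(m_j)$. It also follows that
\[
c(\sigma)\ge D\ge c'(\sigma)\int_0^1e^{-sv}\,ds\gtrsim\frac{e^{\sqrt\sigma}}{(1+\sigma)^{3/2}} .
\]
So $m_j\le D^{-n/2}$, and $m_j$ and its derivatives in $\rho^2$ are Schwartz functions of $v\ge0$ with seminorms $O(e^{-\beta\rho})$.

For a Schwartz function $m$ on $[0,\infty)$ and $\Re\zeta\ge0$ we have
\[
\int e^{-\zeta v}\chi_+^\alpha(v)m(v)\,dv=m(0)(1+\zeta)^{-\alpha-1}+O\big(|1+\zeta|^{-\alpha-2}\big),
\]
with a constant controlled by finitely many seminorms. To see this, write $m$ as $e^{-v}$ times a polynomial, for which the integral is explicit, plus a remainder vanishing to high order at $0$, for which we integrate by parts. Since $m_0=2^{n/2}$ at $\rho=v=0$, this gives \eqref{heat}. It also gives \eqref{kbound}, because all derivatives of $\rho^2$ of positive order are $O(1+\rho)$ by Lemma \ref{distance}, and $\beta<n/2$ is arbitrary.
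\end{proof}

\begin{proof}[Proof of \eqref{recursion}]
Let $\Box=(c^2-1)\partial_c^2+c\,\partial_c+\cL_0$ and $\mu=c-\cosh\rho$. For a distribution $W(\mu)$,
\[
\Box W=(2c-\mu)\mu W''+\big((n+2)c-(n+1)\mu\big)W'-\tfrac{n^2}4W .
\]
For $W_j=\chi_+^{j-n/2}(\mu)$ this gives $\Box W_j=2jc\,W_{j-1}-j^2W_j$. So $\Box\Phi_0=0$, and for $j\ge1$ the product rule gives
\[
\Box\Phi_j=\theta\Big(\frac{\cosh\rho}c\Big)^2\big(2j\Phi_{j-1}-j(j+1)\Phi_j\big),\qquad
\partial_\rho\Phi_j=-\tanh\rho\;\frac{\cosh\rho}c\,\Phi_{j-1}.
\]
The recursion closes because
\[
\frac{\cosh\rho}c\,\Phi_{j-1}=\Big(1-\frac\mu c\Big)\Phi_{j-1}=\Phi_{j-1}-\Big(j-\frac n2\Big)\Phi_j .
\]
Finally, $(c^2-1)\partial_c^2+c\,\partial_c=4\sigma\partial_\sigma^2+2\partial_\sigma$. Its transpose $4\sigma\partial_\sigma^2+6\partial_\sigma$ acts on $t^{-3/2}e^{-i\sigma/4t}$ as $i\partial_t$. So the transform $\Phi_j\mapsto k_j$ turns $\Box$ into $P_0$.
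\end{proof}

Write the volume element in polar coordinates about $z'$ as $a^{-2}\sinh^n\rho\,d\rho\,d\omega$. The function $a>0$ is smooth and equals $1$ on the diagonal, and $Z\log a=-\frac12\tr Q$. By Lemma \ref{transport} with $j=0$, we have $a\in\cB$ and $\nabla\log a\in\cW$. For $k=k(t,\rho)$ and $b$ independent of $t$, the formula for $\Delta$ in polar coordinates gives
\begin{equation}\label{conjugate}
a^{-1}P(abk)=b\,P_0k-2\,\partial_\rho b\,\partial_\rho k+k\,a^{-1}\Delta(ab).
\end{equation}
Note that $a^{-1}\Delta(ab)\in\cW$ whenever $b\in\cB$ and $\nabla b\in\cW$.

\begin{proposition}[Parametrix]\label{parametrix}
Let $N=2n+2$. There are $b_0=1$ and $b_1,\dots,b_N\in\cB$ such that
\[
K(t,z,z')=a\sum_{j=0}^Nb_jk_j,\qquad E=PK
\]
satisfy, for all $\beta<n/2$ and $\Im t\ge0$,
\begin{align}
|K|&\lesssim|t|^{-(n+1)/2}&&\text{if }0<|t|\le2,\label{Kshort}\\
|K|+|\nabla K|&\lesssim|t|^{-3/2}e^{-\beta\rho}&&\text{if }|t|\ge1,\label{Klong}\\
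|\nabla^lE|&\lesssim(1+|t|)^{-3/2}w^2e^{-\beta\rho}&&\text{if }t\ne0,\ 0\le l\le n+1.\label{Ebound}
\end{align}
\end{proposition}

\begin{proof}
We arrange inductively that
\[
a^{-1}P\Big(a\sum_{l<j}b_lk_l\Big)=f_{j-1}k_{j-1}+f_jk_j+f_{j+1}k_{j+1}
\]
with coefficients in $\cW$, which change with $j$. For $j=1$ the left side is $(a^{-1}\Delta a)k_0$. Given the statement for $j$, use Lemma \ref{transport} to solve $2(Zb_j+j\theta b_j)=-f_{j-1}$. By \eqref{conjugate} and \eqref{recursion},
\[
a^{-1}P(ab_jk_j)=2(Zb_j+j\theta b_j)k_{j-1}+\cdots,
\]
where the dots are multiples of $k_j,k_{j+1},k_{j+2}$ by linear combinations of $\theta b_j$, $Zb_j$ and $a^{-1}\Delta(ab_j)$. These three functions lie in $\cW$, so the statement holds for $j+1$.

Thus $E$ is a combination of $k_N,k_{N+1},k_{N+2}$ with coefficients in $\cW$. All three bounds now follow from \eqref{kbound}.
\end{proof}

\section{Dispersive estimates for Schr\"odinger propagators}\label{sec:dispersive}

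Pointwise bounds become operator bounds through an elementary case of the Kunze--Stein phenomenon.

\begin{lemma}[Kunze--Stein]\label{KS}
Let $2<p\le\infty$ and $2<r<\infty$. On a model, a kernel which is $O(e^{-\beta\rho})$ for every $\beta<n/2$ defines a bounded operator from $L^{p'}$ to $L^r$, and from $L^{p'}$ to $w^{-1}L^2$.
\end{lemma}

\begin{proof}
Take $\max(n/p,n/r)<\beta<n/2$ and $1/s=1/p+1/r$. The volume element is comparable to $x^{-n}\,dy\,dx/x$, and by (ii),
\[
e^{-\rho}\lesssim\frac{xx'}{(x+x')^2+|y-y'|^2}.
\]
The $\beta$th power of the right side has $L^s_y$ norm $C(xx')^\beta(x+x')^{n/s-2\beta}$. If $u$ is the image of $f$, Young's inequality in $y$ gives
\[
x^{-\frac nr}\|u(x,\cdot)\|_{L^r_y}\lesssim\int_0^\infty\Big(\frac x{x+x'}\Big)^{\beta-\frac nr}\Big(\frac{x'}{x+x'}\Big)^{\beta-\frac np}(x')^{-\frac n{p'}}\|f(x',\cdot)\|_{L^{p'}_y}\frac{dx'}{x'} .
\]
This is a convolution in $\log x$ with an exponentially decaying function, so a second use of Young's inequality proves the first claim. The second follows by taking $r$ close to $2$, since then $wL^r\subset L^2$ by H\"older's inequality.
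\end{proof}

We identify kernels with operators. By \eqref{Ebound} and Lemma \ref{KS},
\begin{equation}\label{Emap}
\|w^{-1}E(t)\|_{L^{p'}\to H^{n+1}}\lesssim(1+|t|)^{-3/2},\qquad2<p\le\infty .
\end{equation}

\begin{proposition}[Dispersive estimates]\label{dispersive}
On a model, for $f\in C_c^\infty$ and $t>0$,
\begin{equation}\label{duhamel}
K(t)f=e^{it\cL}f-i\int_0^te^{i(t-s)\cL}E(s)f\,ds .
\end{equation}
Moreover $\|e^{it\cL}\|_{L^1\to L^\infty}\lesssim|t|^{-(n+1)/2}$ for $0<|t|\le2$.
\end{proposition}

\begin{proof}
First let $t=i\tau$ with $\tau>0$. Because of the Gaussian factor in $k_j$, the function $K(i\tau)f$ is $C^1$ in $\tau$ with values in $H^2$. By \eqref{kbound} and \eqref{heat} it tends to $f$ in $L^2$ as $\tau\to0$. So \eqref{duhamel}, with the integral taken along the segment from $0$ to $t$, is Duhamel's formula for the heat equation. After pairing with a function in $C_c^\infty$, both sides are holomorphic in $\Im t>0$ and continuous up to the positive real axis; on the right we use \eqref{Emap} and the fact that $\cL$ is bounded below. This proves \eqref{duhamel}.

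By \eqref{Emap} with $p=\infty$, the integral in \eqref{duhamel} is $O(\|f\|_1)$ in $H^{n+1}\subset L^\infty$. Together with \eqref{Kshort}, this gives the dispersive estimate for $t>0$. Complex conjugation gives it for $t<0$.
\end{proof}

\section{Strichartz estimates}\label{sec:strichartz}

We now prove Theorem \ref{main}. Write $S=L^q_tL^r_z$ and $\tilde S=L^{\tilde q}_tL^{\tilde r}_z$. Until the last paragraph of this section, $F$ is a test function, by which we mean a finite sum of products $\mathbf 1_J(t)f(z)$ with $J$ a bounded interval and $f\in C_c^\infty$. Test functions are dense in $S'$ and in $\tilde S'$. For an interval $J$ put
\[
\|u\|_J=\|u\|_{L^q(J;L^r)}+\|wu\|_{L^2(J;H^{1/2})}+\|wu\|_{L^\infty(J;L^2)} .
\]
On a model, define
\[
\cK F(t)=-i\int_{s<t}K(t-s)F(s)\,ds,\qquad\cE F(t)=-i\int_{s<t}E(t-s)F(s)\,ds .
\]
By \eqref{duhamel},
\begin{equation}\label{KG}
\cK F=GF+G\cE F .
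\end{equation}
In particular $\cK F\in C(\RR;H^2)$ and $P\cK F=F+\cE F$. The following two lemmas are proved in Section \ref{sec:mapping}.

\begin{lemma}[Long times]\label{long}
On a model, for $t\ge1$,
\[
\|K(t)\|_{L^{\tilde r'}\to L^r}+\|wK(t)\|_{L^{\tilde r'}\to H^1}\lesssim t^{-3/2}.
\]
\end{lemma}

\begin{lemma}[Short times]\label{short}
On a model, if $F$ is supported in $0\le t\le1$, then $\|\cK F\|_{[0,2]}\lesssim\|F\|_{\tilde S'}$.
\end{lemma}

Split $F=\sum_lF_l$ with $F_l=\mathbf 1_{[l,l+1)}F$. The two lemmas give
\[
\|\cK F_l\|_{[m,m+1]}\lesssim(1+|m-l|)^{-3/2}\|F_l\|_{\tilde S'}
\]
for all integers $l,m$. Since $\tilde q'\le2\le q$, Young's inequality for sequences sums these bounds. Applying also Young's inequality in $t$ to \eqref{Emap}, we obtain on each model
\begin{equation}\label{modelbound}
\|\cK F\|_\RR+\|\cE F\|_{Y'}\lesssim\|F\|_{\tilde S'} .
\end{equation}

We return to $X$. By Lemma \ref{models} and compactness, there are finitely many functions $\chi_j,\tilde\chi_j\in C^\infty(\bar X)$, supported in model charts, such that $\sum\chi_j=1$ and $\tilde\chi_j\chi_j=\chi_j$. Let $\cK_j,\cE_j$ be the operators of the $j$th model, and put
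\[
\cK_X=\sum_j\tilde\chi_j\cK_j\chi_j,\qquad
\cE_X=\sum_j\big(\tilde\chi_j\cE_j\chi_j+[\Delta,\tilde\chi_j]\cK_j\chi_j\big).
\]
Then $P\cK_X=I+\cE_X$. On the support of $\tilde\chi_j$, the weights $w$ of $X$ and of the model differ by a positive factor which is smooth up to the boundary. Since $\tilde\chi_j$ is smooth on $\bar X$, the commutator $[\Delta,\tilde\chi_j]$ is $x$ times a first order operator as in (C). As $2\epsilon\le1$, it maps $Y$ to $Y'$. Hence \eqref{modelbound} holds on $X$ for $\cK_X$ and $\cE_X$.

By uniqueness for the Cauchy problem, $\cK_XF=GF+G\cE_XF$ on $X$. Therefore
\begin{equation}\label{key}
G_cF=(I-\Pi)\cK_XF-G_c\,\cE_XF .
\end{equation}
By \eqref{Pi} and \eqref{modelbound}, $\Pi\cK_XF$ is bounded in $L^2_tH^{n+1}\cap L^\infty_tH^{n+1}\subset S\cap Y$. So $(I-\Pi)\cK_X$ maps $\tilde S'$ to $S\cap Y$. We use \eqref{key} twice.

First, Proposition \ref{smoothing} bounds the last term of \eqref{key} in $Y$. Thus $G_c:\tilde S'\to Y$ for every admissible pair, and in particular $G_c:S'\to Y$. The adjoint of $G_c$ is obtained from $G_c$ by time reversal and complex conjugation, so it has the same bound. By duality, $G_c:Y'\to S$. Second, we insert this bound in the last term of \eqref{key} and conclude that
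\begin{equation}\label{retarded}
\|G_cF\|_S\lesssim\|F\|_{\tilde S'} .
\end{equation}
No step has excluded the case $q=\tilde q=2$.

Adding \eqref{retarded} to its time reversal, with $\tilde S=S$, shows that $F\mapsto\int_\RR e^{i(t-s)\cL}(I-\Pi)F(s)\,ds$ maps $S'$ to $S$. By $TT^*$,
\[
\|e^{it\cL}(I-\Pi)f\|_S\lesssim\|f\|_{L^2}.
\]
Applying \eqref{retarded} to $\mathbf 1_{t>0}F$, and its time reversal to $\mathbf 1_{t<0}F$, bounds the Duhamel term $\int_0^te^{i(t-s)\cL}(I-\Pi)F(s)\,ds$ in $S$. Since $L^{\tilde r'}\subset H^{-n-1}$, for each $t$ this integral depends continuously on $F\in\tilde S'$, with values in $H^{-n-1}$. So the bound extends by density to all $F\in\tilde S'$. When $\Pi f=0$ and $\Pi F=0$, these two estimates are Theorem \ref{main}.

\section{Mapping properties of the parametrix}\label{sec:mapping}

In this section we work on a model again.

\begin{proof}[Proof of Lemma \ref{long}]
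By \eqref{Klong}, Lemma \ref{KS} applies to $t^{3/2}K$ and $t^{3/2}\nabla K$, uniformly for $t\ge1$. It remains to recall that $|\nabla w|\lesssim w$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{short}]
All norms in time are taken over $[0,2]$, and we normalize $\|F\|_{\tilde S'}=1$. By \eqref{Emap}, the term $G\cE F$ in \eqref{KG} is bounded in $L^\infty H^{n+1}$, which is more than we need. For $u=GF$, Proposition \ref{dispersive} and (D) give
\begin{equation}\label{localS}
\|u\|_{L^\infty L^2}+\|u\|_S+\|u\|_{\tilde S}\le C .
\end{equation}
It remains to bound $wu$ in $L^2H^{1/2}$.

Take $z'=o$ and $\phi=(1+\rho^2)^{1/2}$. This is a smooth function of $\log\cosh\rho$ with bounded derivatives of positive order, so $\nabla\phi\in\cB$. The spheres about $o$ have shape operator at least $\coth\rho-\frac1{10}$, so
\[
\nabla^2\phi\gtrsim\phi^{-3}g\gtrsim w^2g .
\]
Let $M$ be the operator in \eqref{morawetz}, take $\Lambda$ from (C), and put $v=\Lambda^{-1}u$. Since $Pv=\Lambda^{-1}F$,
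\[
\frac d{dt}\langle iMv,v\rangle=2\Re\langle\cL v,Mv\rangle-2\Re\langle F,\Lambda^{-1}M\Lambda^{-1}u\rangle .
\]
By (C), $\Lambda^{-1}M\Lambda^{-1}$ is bounded on $L^2$ and on $L^{\tilde r}$. Integrating in $t$ and using \eqref{morawetz} and \eqref{localS}, we get
\[
\|wv\|_{L^2H^1}^2\lesssim\|u\|_{L^\infty L^2}^2+\|F\|_{\tilde S'}\|u\|_{\tilde S}\le C .
\]
Now $wu=\Lambda(wv)+[w,\Lambda]v$. The first term is bounded in $L^2H^{1/2}$, and so is $v$. It therefore suffices to show that $[w,\Lambda]$ is bounded on $H^{1/2}$. With $R_\mu=(\mu+\mu_0+\Delta)^{-1}$, the integral formula for fractional powers gives
\[
[w,\Lambda]=\frac{\sin(\pi/4)}\pi\int_0^\infty\mu^{1/4}R_\mu[w,\Delta]R_\mu\,d\mu .
\]
As $[w,\Delta]$ has order one, the integrand has norm $O(\mu^{1/4}(1+\mu)^{-3/2})$ on $H^{1/2}$, which is integrable. This proves the lemma, and with it Theorem \ref{main}.
\end{proof}

\end{document}
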